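\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,array,booktabs,tabularx,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
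\newcommand{\Sc}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\PEx}{\mathbf{PEx}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\coker}{coker}

\title[Exactness of 2-categories by iterated fractions]{Exactness of the 2-categories of abelian and triangulated categories by iterated fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caviglia, Janelidze, Mesiti and Reimaa proved that the $2$-categories of di-exact homological, Puppe exact, abelian, triangulated, pointed, additive and rig-linear categories are $2$-homological, and they determined the $2$-kernels and $2$-cokernels. We give a short proof of the whole theorem. The main step of the original proof is a three-arrow fraction calculus for the quotient of a di-exact homological category. We obtain this quotient instead from an ordinary calculus of right fractions followed by an ordinary calculus of left fractions. Its linear structure and the full faithfulness of nested quotients then come from one elementary lemma on one-sided fractions, which also serves for Verdier quotients. The Puppe exact and abelian cases need no separate construction.
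\end{abstract}
\maketitle

\section*{Introduction}

Serre quotients of abelian categories and Verdier quotients of triangulated categories behave much like quotients of modules: each is determined by its kernel, and the isomorphism theorems hold. Grandis made this precise for abelian and Puppe exact categories by showing that they form homological categories in his sense \cite[Section~1.9]{G92}, \cite[Section~5.6]{G13}. Caviglia, Janelidze, Mesiti and Reimaa \cite{CJMR} recently introduced \emph{$2$-homological categories}, in which the universal properties govern natural transformations as well. Their main theorem says that eleven $2$-categories of structured categories are of this kind, and describes the $2$-kernels and $2$-cokernels in each. The purpose of this paper is to give a simpler proof of that theorem.

The hardest case is that of a di-exact homological category $\C$ and a saturated thick subcategory $\N$. To form $\C/\N$ one must invert two classes: the class $\Sc$ of normal monomorphisms with cokernel in $\N$, and the class $\E$ of normal epimorphisms with kernel in $\N$. In \cite{CJMR} they are inverted together. A morphism of the quotient is then a fraction with three arrows, and a calculus of these fractions has to be built. It comprises a reduction order, a composition which is associative only after reduction, and a proof that common reduction detects equality in the localization.

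We invert the two classes one after the other:
\[
 \C\longrightarrow\C[\Sc^{-1}]\longrightarrow\C[\Sc^{-1}][\E^{-1}]=\C/\N .
\]
The first step is a calculus of right fractions and the second is a calculus of left fractions, so the textbook description of Gabriel and Zisman applies to each. The key point is that normal epimorphisms remain epic in $\C[\Sc^{-1}]$. This gives the cancellation axiom for the second step. It also gives the uniqueness half of the preservation of cokernels, and the existence half takes one diagram. Kernels follow because the composite localization is self-dual.

A second saving comes from defining normal subcategories in all settings by closure rules of one shape, so that their formal properties are proved once. Beyond elementary facts, we quote two classical results: the description of a calculus of fractions \cite{GZ} and the triangulation of a Verdier localization \cite{Verdier}. Both are inputs to \cite{CJMR} too. No result of \cite{CJMR} is assumed, and neither is Grandis's quotient theorem or the Serre quotient theorem.

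Section~\ref{sec:setting} states the theorem and lists four properties required of the quotients. Section~\ref{sec:exact} proves them for di-exact homological categories and their relatives, and Section~\ref{sec:tri} for triangulated categories. Section~\ref{sec:criterion} deduces $2$-homologicity from these properties. Section~\ref{sec:cong} treats pointed and linear categories, and Section~\ref{sec:comparison} compares the two proofs.

Several ingredients are due to others. The definitions, the classes $\Sc$ and $\E$, and the congruences of Section~\ref{sec:cong} come from \cite{CJMR}; the term \emph{di-exact} goes back to \cite{PVdL}. Sections~\ref{sec:tri}--\ref{sec:cong} are condensed forms of arguments in \cite{CJMR}, and are included to make the proof complete. Our two steps correspond to the two variables in Gabriel's formula $\varinjlim\operatorname{Hom}(X',Y/Y')$ for the morphisms of a Serre quotient \cite[Chapter~III]{Gabriel}. Ternary fractions for Puppe exact categories are due to Grandis \cite[Section~5.5]{G13}, and general three-arrow calculi are studied in \cite{Thomas}. Composing two localizations is a familiar device; see for example \cite[Lemma~5.2]{HvR}. What we add is the observation that here each of the two localizations has a one-sided calculus, and the short treatment of the quotient which results.

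\setcounter{tocdepth}{1}
\tableofcontents

\section{The setting and the statement of the theorem}\label{sec:setting}

\subsection{Four families of 2-categories}

The categories under study are small. A category is \emph{pointed} if it has a zero object. We write $\ker f$ and $\coker f$ for the morphisms, and $\Ker f$ and $\Coker f$ for the objects. Kernels are called \emph{normal monomorphisms} and cokernels \emph{normal epimorphisms}. A morphism is \emph{normal} if it is a normal epimorphism followed by a normal monomorphism. We freely use that a normal monomorphism is the kernel of its cokernel, and dually.

A pointed category with all kernels and cokernels is \emph{di-exact homological} if:
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=14mm]
\item normal monomorphisms are closed under composition, and so are normal epimorphisms;
\item a normal monomorphism followed by a normal epimorphism is a normal morphism.
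\end{enumerate}
In \cite{CJMR} the term means a homological category of Grandis in which normal morphisms compose. This is the same: Grandis's axioms are (D1) and a special case of (D2), and in the presence of (D1), condition (D2) says exactly that normal morphisms compose. The category is \emph{Puppe exact} if every morphism is normal. Then (D2) is trivial, and (D1) holds because a monic normal epimorphism is invertible, and dually. A functor between such categories is \emph{exact} if it preserves zero objects, kernels and cokernels.

Fix a commutative rig $R$. A category is \emph{$R$-linear} if it is enriched in $R$-semimodules. Linear functors preserve zero objects and biproducts, since both are characterized by equations. A \emph{triangle functor} is an additive functor $F$ with an isomorphism $\mu^F\colon F\Sigma\Rightarrow\Sigma F$, which preserves exact triangles. Throughout, $\LL$ is one of the following $2$-categories.

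\begin{center}\small
\begin{tabularx}{\textwidth}{@{}llYl@{}}
\toprule
Family & $\LL$ & Objects & $1$-cells\\
\midrule
Exact & $\mathbf{DiHom}$ & di-exact homological categories & exact functors\\
 & $\mathbf{pEx}$ & Puppe exact categories & exact functors\\
 & $\mathbf{AbCat}$ & abelian categories & exact functors\\
 & $\PEx_R$ & $R$-linear Puppe exact categories & exact linear functors\\
 & $\PEx_R^{\oplus}$ & those with finite biproducts & exact linear functors\\[3pt]
Triangulated & $\mathbf{Triang}$, $\mathbf{Triang}_{\mathrm{all}}$ & triangulated categories & triangle functors\\[3pt]
Pointed & $\mathbf{Cat}_0$ & pointed categories & zero-preserving functors\\[3pt]
Linear & $\Lin_{R,0}$ & pointed $R$-linear categories & linear functors\\
 & $\Lin_R^{\oplus}$ & those with finite biproducts & linear functors\\
 & $\mathbf{Add}$ & additive categories & additive functors\\
\bottomrule
\end{tabularx}
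\end{center}

The $2$-cells are all natural transformations, except in $\mathbf{Triang}$. There $\alpha\colon F\Rightarrow G$ must be \emph{shift-compatible}, that is, $\Sigma\alpha_X\circ\mu^F_X=\mu^G_X\circ\alpha_{\Sigma X}$ for every $X$.

The next lemma lets us omit $\mathbf{Add}$ and $\mathbf{AbCat}$ from all later verifications. Its argument is classical \cite[Chapter~2]{Freyd}. We write $R^{\mathrm{gp}}$ for the ring obtained from $R$ by additive group completion.

\begin{lemma}\label{lem:special}
The objects of $\PEx_R^\oplus$ are the $R^{\mathrm{gp}}$-linear abelian categories. Moreover, $\PEx^\oplus_{\mathbb N}=\mathbf{AbCat}$ and $\Lin^\oplus_{\mathbb Z}=\mathbf{Add}$.
\end{lemma}
\begin{proof}
In an object of $\PEx_R^\oplus$, the endomorphism $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $X\oplus X$ has zero kernel and zero cokernel. Being normal, it is invertible. The second column $(x,y)$ of its inverse satisfies $x+y=0$ and $y=1_X$. So the hom-semimodules are groups, and the category is additive and Puppe exact, that is, abelian. An action of $R$ on an abelian group extends uniquely to $R^{\mathrm{gp}}$, and $R$-linear maps are then $R^{\mathrm{gp}}$-linear. The converse is clear. Finally, exact functors between abelian categories are additive, and $\mathbb Z$-semimodules are abelian groups.
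\end{proof}

\subsection{The 2-homological axioms}

We recall the definitions of \cite[Section~1]{CJMR}. An object $0$ of a $2$-category is a \emph{bizero object} if all hom-categories to and from $0$ are equivalent to the terminal category. A $1$-cell is \emph{null} if it factors through $0$ up to isomorphism. The $2$-category is \emph{$2$-pointed} if it has a bizero object and each null $1$-cell is a zero object of its hom-category.

A \emph{$2$-kernel} of $F$ is a $1$-cell $k$ such that, for every test object, composition with $k$ is an equivalence onto the full subcategory of those $G$ with $FG$ null. A \emph{$2$-cokernel} is defined dually. Both are unique up to equivalence. Both classes are stable under invertible $2$-cells and under composition with equivalences on either side.

\begin{definition}
A $2$-pointed $2$-category is \emph{$2$-homological} if:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=14mm]
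\item all $2$-kernels and $2$-cokernels exist;
\item each of these two classes is closed under composition;
\item whenever $m$ is a $2$-kernel, $e$ is a $2$-cokernel, and the $2$-kernel of $e$ factors through $m$ up to isomorphism, $em$ is isomorphic to a $2$-cokernel followed by a $2$-kernel.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pointed}
$\LL$ is $2$-pointed, and a $1$-cell is null exactly when all its values are zero objects.
\end{lemma}
\begin{proof}
Let $Z$ be a $1$-cell whose values are zero objects, and let $F$ be parallel to $Z$. The unique morphisms $FX\to ZX$ are natural and shift-compatible, because each equation to be checked has a zero codomain. The same holds dually for $ZX\to FX$. So $Z$ is a zero object of its hom-category. The category with one morphism belongs to $\LL$, and there are $1$-cells between it and any object in both directions, all zero-valued. Both assertions follow.
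\end{proof}

\subsection{Normal subcategories}

\begin{definition}\label{def:normal}
Let $\N$ be a full subcategory of an object $\C$ of $\LL$. A \emph{witness} over $\N$ for an object $X$ of $\C$ is, according to the family:
\begin{itemize}
\item \emph{exact}: a morphism $f\colon X\to Y$ with $Y,\Ker f\in\N$, or a morphism $f\colon Y\to X$ with $Y,\Coker f\in\N$;
\item \emph{triangulated}: a presentation of $X$ as a retract of an object of $\N$, or an exact triangle with one vertex $X$ and the other two in $\N$;
\item \emph{pointed}: a presentation of $X$ as a retract of an object of $\N$;
\item \emph{linear}: an equation $1_X+u=v$, where $u$ and $v$ are finite sums of endomorphisms of $X$ that factor through objects of $\N$.
\end{itemize}
We call $\N$ \emph{normal} if it contains all zero objects and every object that has a witness over $\N$.
\end{definition}

Normal subcategories are replete, since an isomorphism provides a witness. Let us match them with the subcategories named in \cite{CJMR}.

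In the exact family, monomorphisms have zero kernel and epimorphisms have zero cokernel. Hence, for normal $\N$,
\begin{equation}\label{eq:subquot}
 \text{if $X\to Y$ is monic, or $Y\to X$ is epic, and $Y\in\N$, then $X\in\N$.}
\end{equation}
Also, in a short exact sequence $A\to X\to B$ with $A,B\in\N$, the second morphism is a witness for $X$. So $\N$ is \emph{thick}: it is closed under normal subobjects, normal quotients and extensions. A thick subcategory closed under our two kinds of witness is, by definition, a \emph{saturated thick} subcategory. In a Puppe exact category every thick subcategory is normal, since the domain of $f\colon X\to Y$ is an extension of a normal subobject of $Y$ by $\Ker f$, and dually. In an abelian category, thick means Serre.

In the triangulated family we obtain the thick triangulated subcategories; stability under the shift comes from the exact triangles $X\to0\to\Sigma X\to\Sigma X$. In the pointed and linear families, our condition is the one used in \cite{CJMR}. In an additive category a witness amounts to an equation $1_X=\sum b_ia_i$ with factors through objects $N_i\in\N$. This says that $X$ is a retract of $\bigoplus N_i$, so the normal subcategories are the additive ones closed under retracts.

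For a $1$-cell $F\colon\C\to\D$, let $\Ker F$ be the full subcategory of those $X$ for which $FX$ is a zero object.

\begin{lemma}\label{lem:normal}
Let $\M$ be a normal subcategory of $\C$.
\begin{enumerate}
\item With the induced structure, $\M$ is an object of $\LL$ and its inclusion $i_\M$ is a $1$-cell. It identifies $\LL(\B,\M)$ with the full subcategory of $\LL(\B,\C)$ on the $1$-cells with values in $\M$.
\item A full subcategory of $\M$ is normal in $\M$ if and only if it is normal in $\C$. Any intersection of normal subcategories of $\C$ is normal.
\item For every $1$-cell $F\colon\C\to\D$, the subcategory $\Ker F$ is normal, and its inclusion is a $2$-kernel of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is clear in the pointed and triangulated families. In the exact family, \eqref{eq:subquot} shows that $\M$ contains the kernels, cokernels and normal factorizations, taken in $\C$, of its morphisms. A normal monomorphism is the kernel of its cokernel, and dually, so each normality notion for a morphism of $\M$ has the same meaning in $\M$ as in $\C$. Thus (D1), (D2) and Puppe exactness are inherited. Linear structure restricts to any full subcategory. A biproduct of two objects of $\M$ has a witness over $\M$: a projection in the exact family, and $1+0=\iota_1\pi_1+\iota_2\pi_2$ in the linear family. The last claim holds because $\M$ is full and its structure is that of $\C$.

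(ii) Let $\N\subseteq\M$. An object with a witness over $\N$ has one over $\M$, so it lies in $\M$. For an object of $\M$, the witnesses over $\N$ are the same in $\M$ as in $\C$. This proves the first claim. The second holds because a witness over an intersection is a witness over each member.

(iii) The $1$-cell $F$ takes a witness for $X$ over $\Ker F$ to a witness for $FX$ over the zero objects. In each of the four families, such a witness forces $FX$ to be zero. So $\Ker F$ is normal. The universal property follows from (i) and Lemma~\ref{lem:pointed}.
\end{proof}

\subsection{The theorem}

\begin{maintheorem}[\cite{CJMR}]
Each of the eleven $2$-categories $\LL$ is $2$-pointed and $2$-homological. The $2$-kernel of a $1$-cell $F$ is the inclusion of $\Ker F$. Up to equivalence, the $2$-kernels are the inclusions of normal subcategories $\N\subseteq\C$ and the $2$-cokernels are the quotients $\C\to\C/\N$, as follows.
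\begin{center}\small\upshape
\begin{tabularx}{\textwidth}{@{}lYY@{}}
\toprule
$\LL$ & Normal subcategories & Quotients\\
\midrule
$\mathbf{DiHom}$ & saturated thick & exact localization at $\Sc\cup\E$\\
$\mathbf{pEx}$, $\PEx_R$ & thick & exact ($R$-linear) localization\\
$\mathbf{AbCat}$, $\PEx_R^\oplus$ & Serre & ($R^{\mathrm{gp}}$-linear) Serre quotient\\
$\mathbf{Triang}$, $\mathbf{Triang}_{\mathrm{all}}$ & thick triangulated & Verdier quotient\\
$\mathbf{Cat}_0$ & pointed, closed under retracts & quotient by \eqref{eq:rees}\\
$\Lin_{R,0}$, $\Lin_R^\oplus$ & as in Definition~\ref{def:normal} & quotient by \eqref{eq:linear}\\
$\mathbf{Add}$ & additive, closed under retracts & additive ideal quotient\\
\bottomrule
\end{tabularx}
\end{center}
For normal subcategories $\N\subseteq\M$ of $\C$, the composite $\M\to\C\to\C/\N$ factors as
\[
 \M\longrightarrow\M/\N\longrightarrow\C/\N,
\]
a $2$-cokernel followed by the $2$-kernel of $\C/\N\to\C/\M$. With finite biproducts, the linear case for $R=\mathbb Z$ is the additive case, and the Puppe exact linear case for $R=\mathbb N$ is the abelian case.
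\end{maintheorem}

The last sentence is Lemma~\ref{lem:special}. For the rest we shall construct the following data.

\begin{definition}\label{def:system}
A \emph{system of quotients} in $\LL$ assigns to every normal subcategory $\N$ of every object $\C$ a $1$-cell $q=q^\C_\N\colon\C\to\C/\N$ such that:
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=14mm]
\item $q$ is the identity on objects, and commutes strictly with the shift in the triangulated family; every morphism of $\C/\N$ is a composite of morphisms $qf$ and inverses of such morphisms;
\item $\Ker q=\N$;
\item every $1$-cell $F$ out of $\C$ with $\N\subseteq\Ker F$ equals $\bar Fq$ for some $1$-cell $\bar F$;
\item if $\N\subseteq\M$ are normal in $\C$, the $1$-cell $j\colon\M/\N\to\C/\N$ with $jq^\M_\N=q^\C_\N i_\M$ is fully faithful.
\end{enumerate}
\end{definition}

Condition (Q1) makes $\bar F$ and $j$ unique. It also takes care of all $2$-cells.

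\begin{lemma}\label{lem:descent}
Let $q$ satisfy \textup{(Q1)}, and let $G,H$ be parallel functors out of $\C/\N$. Every natural transformation $\alpha\colon Gq\Rightarrow Hq$ is $\beta q$ for a unique $\beta\colon G\Rightarrow H$. If $G,H$ are triangle functors and $\alpha$ is shift-compatible, so is $\beta$.
\end{lemma}
\begin{proof}
We must put $\beta_X=\alpha_X$. The morphisms for which these components are natural include every $qf$, and are closed under composition and inversion. Shift-compatibility is the same equation for $\alpha$ and for $\beta$.
\end{proof}

\section{Di-exact homological categories and their iterated fractions}\label{sec:exact}

\subsection{One-sided fractions}

For a class $\W$ of morphisms of a small category $\A$, let $p\colon\A\to\A[\W^{-1}]$ be the localization. It is the identity on objects, the morphisms $pf$ and $(pw)^{-1}$ generate its codomain, and every functor inverting $\W$ factors uniquely through it. The class $\W$ \emph{admits right fractions} if:
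\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=14mm]
\item it contains the identities and is closed under composition;
\item for $w\in\W$ and $f$ with the same codomain, there are $w'\in\W$ and $f'$ with $fw'=wf'$;
\item if $wf=wg$ with $w\in\W$, then $fw'=gw'$ for some $w'\in\W$.
\end{enumerate}
In that case, by \cite[Chapter~I, Section~2]{GZ}, there is a filtered colimit
\begin{equation}\label{eq:GZ}
 \A[\W^{-1}](X,Y)=\varinjlim_{(w\colon U\to X)\in\W}\A(U,Y).
\end{equation}
Its transition maps are given by precomposition with morphisms over $X$, and the element $f$ at the index $w$ represents $pf\,(pw)^{-1}$. In particular, two parallel morphisms have a common denominator, and
\begin{equation}\label{eq:equal}
 pf=pg\quad\Longleftrightarrow\quad fw=gw\ \text{ for some }w\in\W.
\end{equation}
Left fractions are dual. The following consequences are standard; for (ii) compare \cite[Lemma~3.4.1]{Krause}.

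\begin{lemma}\label{lem:GZ}
Suppose that $\W$ admits right fractions.
\begin{enumerate}
\item The functor $p$ preserves zero objects and monomorphisms.
\item Let $\B\subseteq\A$ be full, and suppose that $w\colon U\to X$ in $\W$ and $X\in\B$ imply $U\in\B$. Then $\B[(\W\cap\B)^{-1}]\to\A[\W^{-1}]$ is fully faithful.
\item If $\A$ is $R$-linear, then $\A[\W^{-1}]$ has an $R$-linear structure for which $p$ is linear. A functor $G$ from $\A[\W^{-1}]$ to an $R$-linear category is linear whenever $Gp$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A zero object stays terminal by \eqref{eq:GZ}. It stays initial because, for $w\colon U\to0$ in $\W$, the inverse of $pw$ is the image of $0\to U$. Let $k$ be monic. If $pk$ identifies $pf\,(pw)^{-1}$ and $pg\,(pw)^{-1}$, then $kfw'=kgw'$ for some $w'\in\W$. Hence $fw'=gw'$ and $pf=pg$.

(ii) The axioms restrict to $\B$. For $X,Y\in\B$, the two colimits \eqref{eq:GZ} are taken over the same diagram.

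(iii) The colimit \eqref{eq:GZ} is a filtered colimit of semimodules, hence a semimodule. A map out of it is linear if it is linear in the numerator $f$ for each fixed denominator $w$. This applies to postcomposition with $pg$, which replaces $f$ by $gf$. It applies to precomposition with $pg$, which gives $p(fg')(pw')^{-1}$ for a square $gw'=wg'$ independent of $f$. Composition with the inverse of a denominator is the inverse of a linear bijection. So composition is bilinear. Finally, $G(pf\,(pw)^{-1})=Gpf\,(Gpw)^{-1}$ is linear in $f$ if $Gp$ is linear.
\end{proof}

\subsection{The denominators}

Fix a di-exact homological category $\C$ and a normal subcategory $\N$, and put
\[
 \Sc=\{m\text{ normal monic}\mid\Coker m\in\N\},\qquad
 \E=\{e\text{ normal epic}\mid\Ker e\in\N\}.
\]
The hypotheses are self-dual, and duality interchanges $\Sc$ and $\E$. So each statement below may also be used in its dual form.

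\begin{lemma}\label{lem:den}
The classes $\Sc$ and $\E$ have the following properties.
\begin{enumerate}
\item If the codomain of $f$ lies in $\N$, then $\ker f\in\Sc$.
\item The class $\Sc$ admits right fractions.
\item If $m\in\Sc$ is followed by a normal epimorphism $c$, then $cm=nc'$ with $n\in\Sc$ and $c'$ normal epic. If $c\in\E$, then $c'\in\E$.
\item A morphism $h$ satisfies $hm=0$ for some $m\in\Sc$ if and only if it satisfies $eh=0$ for some $e\in\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $f=gc$ with $c=\coker(\ker f)$, and put $c'=\coker(\ker g)$. By (D1), $c'c$ is the cokernel of its kernel. As $f$ factors through $c'c$, this kernel factors through $\ker f$ and is annihilated by $c$. Hence $c=rc'c$ for some $r$, and $rc'=1$. So $c'$ is monic, which forces $\Ker g=0$. Now $g$ is a witness for the codomain of $c$, and $\ker f\in\Sc$.

(ii) Identities lie in $\Sc$. Let $n,m\in\Sc$ be composable. By (D1), $nm$ is normal monic; let $d$ be its cokernel. Then $dn=t\circ\coker m$ for some $t\colon\Coker m\to\Coker(nm)$. Composition with $d$ identifies the morphisms annihilating $t$ with those annihilating $n$, so $\Coker t\cong\Coker n$. Thus $t$ is a witness for $\Coker(nm)$, proving (F1). For (F2), given $m\in\Sc$ and $f$, take $m'=\ker((\coker m)f)$. It lies in $\Sc$ by (i), and $fm'$ factors through $\ker(\coker m)=m$. Axiom (F3) holds because the members of $\Sc$ are monic.

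(iii) By (D2), $cm=nc'$ with $n$ normal monic and $c'$ normal epic. The epimorphism $(\coker n)c$ annihilates $m$, so it induces an epimorphism $\Coker m\to\Coker n$. By \eqref{eq:subquot}, $n\in\Sc$. Dually there is a monomorphism $\Ker c'\to\Ker c$, which gives the last claim.

(iv) If $eh=0$, write $h=(\ker e)h'$. Then $m=\ker h'$ lies in $\Sc$ by (i), and $hm=0$. The converse is dual.
\end{proof}

\subsection{The two localizations}

Let $p\colon\C\to\C_1=\C[\Sc^{-1}]$, and write $p\E=\{pe\mid e\in\E\}$.

\begin{proposition}\label{prop:two}
The functor $p$ sends normal epimorphisms to epimorphisms, and $p\E$ admits left fractions in $\C_1$.
\end{proposition}
\begin{proof}
Let $c$ be a normal epimorphism, and suppose $\alpha\,pc=\beta\,pc$. Write $\alpha=pf\,(pn)^{-1}$ and $\beta=pg\,(pn)^{-1}$ with $n\in\Sc$. By (F2), $cm=nh$ for some $m\in\Sc$ and some $h$, and then $p(fh)=p(gh)$. By \eqref{eq:equal}, after precomposing $m$ and $h$ with a member of $\Sc$, we may assume $fh=gh$.

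Lemma~\ref{lem:den}(iii) gives $nh=cm=n'c'$ with $n'\in\Sc$ and $c'$ epic. Then $\coker n$ annihilates $n'$, so $n'=nr$ for some $r$, and $h=rc'$. Cancelling $c'$ gives $fr=gr$, that is, $\alpha\,pn'=\beta\,pn'$. Since $pn'$ is invertible, $\alpha=\beta$.

This proves the first claim, and with it the dual of (F3) for $p\E$. Axiom (F1) is inherited from $\E$. For the dual of (F2), let $e\in\E$ and $\alpha=pf\,(pm)^{-1}$ have the same domain. By Lemma~\ref{lem:den}(iii), $em=ne'$ with $n\in\Sc$ and $e'\in\E$. By the dual of Lemma~\ref{lem:den}(ii), $e''f=f'e'$ for some $e''\in\E$ and some $f'$. Therefore
\[
 pe''\circ\alpha=pf'\,pe'\,(pm)^{-1}=\bigl(pf'\,(pn)^{-1}\bigr)\circ pe.\qedhere
\]
\end{proof}

Define $q$ to be the composite
\[
 \C\xrightarrow{\ p\ }\C_1\longrightarrow\C/\N:=\C_1[(p\E)^{-1}].
\]
It has the universal property of the localization of $\C$ at $\Sc\cup\E$. In particular, \emph{$q$ is self-dual}, although its construction is not.

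\begin{corollary}\label{cor:fractions}
The functor $q$ preserves zero objects and sends normal epimorphisms to epimorphisms. Every morphism of $\C/\N$ has the form
\begin{equation}\label{eq:ternary}
 (qe)^{-1}\,qf\,(qm)^{-1},\qquad e\in\E,\quad m\in\Sc.
\end{equation}
If $qh=0$, then $e'h=0$ for some $e'\in\E$, and $hm'=0$ for some $m'\in\Sc$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:GZ}(i), \eqref{eq:GZ} and \eqref{eq:equal} to the first step, and their duals to the second. Together with Proposition~\ref{prop:two}, this gives the first two sentences, and it shows that $qh=0$ implies $ehm=0$ for some $e\in\E$ and $m\in\Sc$. Now apply Lemma~\ref{lem:den}(iv) to $eh$ and to $hm$.
\end{proof}

\subsection{Exactness of the quotient}

\begin{proposition}\label{prop:exact}
The functor $q$ preserves all cokernels and all kernels.
\end{proposition}
\begin{proof}
By self-duality it suffices to treat cokernels. Let $f\colon X\to Y$ and $c=\coker f$. We know that $qc$ is epic and annihilates $qf$. It remains to factor through $qc$ any $\alpha$ with $\alpha\,qf=0$. After composing $\alpha$ with an isomorphism, we may assume by \eqref{eq:ternary} that $\alpha=qg\,(qm)^{-1}$, where $m\colon U\to Y$ lies in $\Sc$ and $g\colon U\to T$.

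By (F2), $fm'=mf'$ for some $m'\in\Sc$ and some $f'$. Then $q(gf')=\alpha\,qf\,qm'=0$. By Corollary~\ref{cor:fractions}, after precomposing $m'$ and $f'$ with a member of $\Sc$, we may assume $gf'=0$.

Put $k=\ker g$ and $d=\coker(mk)$. By (D1), $mk$ is the kernel of $d$, so $k$ is the kernel of $dm$. Lemma~\ref{lem:den}(iii) gives $dm=nd'$ with $n\in\Sc$ and $d'$ normal epic. The kernel of $d'$ is again $k$, so $d'=\coker k$ and $g=g'd'$ for some $g'$:
\[
\begin{tikzcd}
 X'\arrow[r,"f'"]\arrow[d,tail,"m'"'] & U\arrow[r,two heads,"d'"]\arrow[d,tail,"m"'] & D'\arrow[r,"g'"]\arrow[d,tail,"n"] & T\\
 X\arrow[r,"f"'] & Y\arrow[r,two heads,"d"'] & D. &
\end{tikzcd}
\]
Since $f'$ factors through $k$, we have $dfm'=dmf'=0$. By Lemma~\ref{lem:den}(iv), $edf=0$ for some $e\in\E$. Hence $ed=hc$ for some $h$, and
\[
 \alpha=qg'\,(qn)^{-1}\,qd=\bigl(qg'\,(qn)^{-1}(qe)^{-1}\,qh\bigr)\circ qc.\qedhere
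\]
\end{proof}

\begin{theorem}\label{thm:exact}
The functors $q$ form a system of quotients in each $2$-category of the exact family.
\end{theorem}
\begin{proof}
\emph{The quotient belongs to $\LL$.} By \eqref{eq:ternary}, every morphism of $\C/\N$ is some $qf$ up to isomorphisms at both ends. By Proposition~\ref{prop:exact}, $\C/\N$ therefore has kernels and cokernels, and it is Puppe exact if $\C$ is.

The kernel of \eqref{eq:ternary} is $q(m\circ\ker f)$. So the normal monomorphisms of $\C/\N$ are exactly the composites $qk\circ\theta$, with $k$ normal monic in $\C$ and $\theta$ invertible. Dually, the normal epimorphisms are the composites $\theta'\circ qc$. A normal monomorphism followed by a normal epimorphism is thus $\theta'\,q(ck)\,\theta$, which is normal. Given composable normal monomorphisms $u,v$, write $u=qk\circ\theta$ and then $\theta v=qk'\circ\theta'$. We get $uv=q(kk')\circ\theta'$, which is normal monic. With the dual argument, this proves (D1) and (D2).

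If $\C$ is $R$-linear, so are $\C/\N$ and $q$, by Lemma~\ref{lem:GZ}(iii) and its dual. If $\C$ also has finite biproducts, their images provide finite biproducts in $\C/\N$.

\emph{Conditions \textup{(Q1)} and \textup{(Q2)}.} The first holds for any localization. If $X\in\N$, then $0\to X$ lies in $\Sc$, so $qX$ is zero. If $qX$ is zero, Corollary~\ref{cor:fractions} applied to $1_X$ gives a zero morphism $e\in\E$ with domain $X$. Then $X\cong\Ker e\in\N$.

\emph{Condition \textup{(Q3)}.} Let $F$ be exact with $\N\subseteq\Ker F$. For $m\in\Sc$, the morphism $Fm$ is the kernel of a morphism to a zero object, so it is invertible. Dually $F$ inverts $\E$. Thus $F=\bar Fq$ for a functor $\bar F$. It preserves zero objects, and it preserves the kernel and cokernel of each $qf$ because $F$ and $q$ are exact. By \eqref{eq:ternary}, it is exact. If $F$ is linear, so is $\bar F$, by Lemma~\ref{lem:GZ}(iii) and its dual.

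\emph{Condition \textup{(Q4)}.} The denominators for $\N$ in $\M$ are $\Sc\cap\M$ and $\E\cap\M$. By \eqref{eq:subquot} for $\M$, Lemma~\ref{lem:GZ}(ii) identifies $\M_1=\M[(\Sc\cap\M)^{-1}]$ with the full subcategory of $\C_1$ on the objects of $\M$. Again by \eqref{eq:subquot}, a member of $\E$ with domain in $\M$ lies in $\E\cap\M$. So $p\E\cap\M_1=p(\E\cap\M)$, and the dual of Lemma~\ref{lem:GZ}(ii) shows that $\M/\N\to\C/\N$ is fully faithful.
\end{proof}

When $\C$ is Puppe exact, the composites $me$ with $m\in\Sc$ and $e\in\E$ are exactly the morphisms whose kernel and cokernel lie in $\N$. So $\C/\N$ is the localization at these morphisms. This is Grandis's exact quotient, and for abelian $\C$ it is the Serre quotient.

\section{Triangulated categories and Verdier quotients}\label{sec:tri}

Let $\N$ be a thick triangulated subcategory of a triangulated category $\C$, and let $\W$ consist of the morphisms with cone in $\N$. We use Verdier's construction \cite[Chapter~II, Section~2]{Verdier} in the following form; see also \cite[Section~4]{Krause}.
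\begin{quote}
The class $\W$ admits right fractions. The localization $q\colon\C\to\C/\N=\C[\W^{-1}]$ is an additive functor to a triangulated category. The shift of $\C/\N$ commutes strictly with $q$, and its exact triangles are those isomorphic to images of exact triangles of $\C$.
\end{quote}

\begin{theorem}\label{thm:tri}
The Verdier quotients form a system of quotients in $\mathbf{Triang}$ and in $\mathbf{Triang}_{\mathrm{all}}$.
\end{theorem}
\begin{proof}
Condition (Q1) is clear. If $X\in\N$, then $0\to X$ lies in $\W$, so $qX$ is zero. If $qX$ is zero, then \eqref{eq:equal} gives a zero morphism $U\to X$ in $\W$. Its cone $X\oplus\Sigma U$ lies in $\N$, and hence so does $X$. This proves (Q2).

A triangle functor $F$ with $\N\subseteq\Ker F$ sends $\W$ to morphisms with zero cone, which are invertible. So $F=\bar Fq$ for a functor $\bar F$, which is additive by Lemma~\ref{lem:GZ}(iii). By Lemma~\ref{lem:descent}, $\mu^F$ descends to an isomorphism $\bar F\Sigma\Rightarrow\Sigma\bar F$. The description of the exact triangles of $\C/\N$ shows that $\bar F$ preserves them. This proves (Q3).

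For (Q4), the denominators for $\N$ in $\M$ are $\W\cap\M$. If $U\to X$ lies in $\W$ and $X\in\M$, then its exact triangle is a witness for $U$ over $\M$. So Lemma~\ref{lem:GZ}(ii) applies.
\end{proof}

\section{A quotient criterion for the four families}\label{sec:criterion}

The following deduction is that of \cite[Section~4]{CJMR}, shortened by Lemmas~\ref{lem:normal} and~\ref{lem:descent}.

\begin{theorem}\label{thm:criterion}
If $\LL$ has a system of quotients, then it is $2$-homological. Up to equivalence, its $2$-kernels are the inclusions $i_\N$ and its $2$-cokernels are the quotients $q_\N$. For normal $\N\subseteq\M$ in $\C$, the $1$-cell $j\colon\M/\N\to\C/\N$ is a $2$-kernel of the induced $1$-cell $\pi\colon\C/\N\to\C/\M$.
\end{theorem}
\begin{proof}
\emph{Existence.} Lemmas~\ref{lem:pointed} and~\ref{lem:normal} give $2$-pointedness and all $2$-kernels. For $F\colon\B\to\C$, let $\N$ be the least normal subcategory containing the values of $F$. Since $\Ker G$ is always normal, $GF$ is null exactly when $\N\subseteq\Ker G$. By (Q2), (Q3) and Lemma~\ref{lem:descent}, $q_\N$ is a $2$-cokernel of $F$. This proves (H1). Moreover, for every normal $\N$, the quotient $q_\N$ is a $2$-cokernel of $i_\N$, and $i_\N$ is a $2$-kernel of $q_\N$. The description of the two classes follows. We may therefore check (H2) and (H3) on inclusions and quotients.

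\emph{Composition.} Normal inclusions compose by Lemma~\ref{lem:normal}(ii). Consider quotients
\[
 \C\xrightarrow{\ q\ }\C/\N\xrightarrow{\ r\ }(\C/\N)/\Pc,
\]
and put $\M=\Ker(rq)$. It contains $\N$ and has the same objects as $\Pc$. A $1$-cell annihilating $\M$ therefore factors through $q$, and its factor annihilates $\Pc$ and factors through $r$. By Lemma~\ref{lem:descent}, precomposition with $rq$ is fully faithful. So $rq$ is a $2$-cokernel of $i_\M$.

\emph{The homology axiom.} For $m=i_\M$ and $e=q^\C_\N$, the hypothesis of (H3) says that $\N\subseteq\M$, because $\M$ is replete. Then $em=jq^\M_\N$, and it suffices to prove that $j$ is a $2$-kernel of $\pi$. Since $\pi q^\C_\N=q^\C_\M$, the objects of $\Ker\pi$ are those of $\M$. By (Q1) and (Q4), $j$ corestricts to an isomorphism of categories $\M/\N\to\Ker\pi$.

The inverse is again a $1$-cell. It preserves zero objects, kernels and cokernels, and it is linear when $j$ is. In the triangulated family, $j$ commutes strictly with the shift, and we need only see that it reflects exact triangles. If $j\Delta$ is exact, complete the first morphism of $\Delta$ to an exact triangle $\Delta'$. Exact triangles with the same first morphism are isomorphic, so $j\Delta\cong j\Delta'$ and hence $\Delta\cong\Delta'$. Thus $j$ is a $2$-kernel of $\pi$ by Lemma~\ref{lem:normal}(iii).
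\end{proof}

Together with Theorems~\ref{thm:exact} and~\ref{thm:tri}, this proves the main theorem for the exact and triangulated families.

\section{Pointed and linear categories and their congruence quotients}\label{sec:cong}

Let $\N$ be normal in $\C$. In the pointed family, let $I(X,Y)$ be the set of morphisms $X\to Y$ that factor through an object of $\N$, and define
\begin{equation}\label{eq:rees}
 f\sim g\quad\Longleftrightarrow\quad f=g\ \text{ or }\ f,g\in I(X,Y).
\end{equation}
In the linear family, let $I(X,Y)$ be the subsemimodule of finite sums of such morphisms, and define
\begin{equation}\label{eq:linear}
 f\sim g\quad\Longleftrightarrow\quad f+u=g+v\ \text{ for some }u,v\in I(X,Y).
\end{equation}
In an additive category, \eqref{eq:linear} says that $f-g\in I(X,Y)$.

\begin{theorem}\label{thm:cong}
The projections $q\colon\C\to\C/{\sim}$ form a system of quotients in each $2$-category of the pointed and linear families.
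\end{theorem}
\begin{proof}
The sets $I(X,Y)$ contain the zero morphisms and are stable under composition on either side. So both relations are congruences, and \eqref{eq:linear} respects sums and scalars. For its transitivity, note that $f+u=g+v$ and $g+u'=h+v'$ give $f+u+u'=h+v+v'$. The projection is full and is the identity on objects. It preserves zero objects and, in the linear family, it is linear and preserves biproducts. So it is a $1$-cell of $\LL$ satisfying (Q1).

The object $qX$ is zero exactly when $1_X\sim0$, that is, when $X$ has a witness over $\N$. This gives (Q2). A $1$-cell annihilating $\N$ sends each $I(X,Y)$ to zero, so it identifies related morphisms and descends to a $1$-cell. This gives (Q3). If $\N\subseteq\M$ and $X,Y\in\M$, then $I(X,Y)$ is the same in $\M$ as in $\C$, because $\M$ is full. Hence so is the relation $\sim$, which gives (Q4).
\end{proof}

Theorem~\ref{thm:criterion} now applies to the remaining two families, and the proof of the main theorem is complete.

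\section{Comparison with the original proof}\label{sec:comparison}

Proposition~\ref{prop:two} takes the place of \cite[Sections~2.7--2.10]{CJMR}, where the ordered sets of ternary diagrams are introduced, composed, and identified with the hom-sets of the localization. The three-arrow form \eqref{eq:ternary} is still available, but we never have to compose or compare such diagrams. The supporting facts about $\C$ reduce to Lemma~\ref{lem:den}, which corresponds to \cite[Section~2.6]{CJMR}. We do not need the stability of normal epimorphisms under pullback along normal monomorphisms, or the exact sequences attached to nested normal subobjects.

Lemma~\ref{lem:GZ} supplies the linear structure and the full faithfulness of nested quotients for all seven $2$-categories of the exact and triangulated families. In \cite{CJMR} these facts are obtained partly from ternary fractions and partly from roofs. Definition~\ref{def:normal} replaces the separate closure arguments given there for each setting.

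\begin{remark}
We have reproved the main theorem of \cite{CJMR}, not its counterexamples or its other auxiliary results. That paper also conjectures that the $2$-category of all pointed homological categories is $2$-homological. Our proof does not settle this. Axiom (D2) enters the construction of the quotient only through Lemma~\ref{lem:den}(iii), but that statement is needed for both Proposition~\ref{prop:two} and Proposition~\ref{prop:exact}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CJMR} E.~Caviglia, Z.~Janelidze, L.~Mesiti and \"U.~Reimaa, \emph{Exactness of the 2-categories of abelian and triangulated categories}, arXiv:2609.06278 (2026).

\bibitem{Freyd} P.~Freyd, \emph{Abelian Categories}, Harper \& Row, 1964.

\bibitem{Gabriel} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of Fractions and Homotopy Theory}, Springer, 1967.

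\bibitem{G92} M.~Grandis, \emph{On the categorical foundations of homological and homotopical algebra}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{33} (1992), 135--175.

\bibitem{G13} M.~Grandis, \emph{Homological Algebra in Strongly Non-Abelian Settings}, World Scientific, 2013.

\bibitem{HvR} R.~Henrard and A.-C.~van Roosmalen, \emph{Derived categories of (one-sided) exact categories and their localizations}, arXiv:1903.12647.

\bibitem{Krause} H.~Krause, \emph{Localization theory for triangulated categories}, in: Triangulated Categories, London Math. Soc. Lecture Note Ser. 375, Cambridge University Press, 2010; arXiv:0806.1324.

\bibitem{PVdL} G.~Peschke and T.~Van der Linden, \emph{A homological view of categorical algebra}, preprint, 2024.

\bibitem{Thomas} S.~Thomas, \emph{On the 3-arrow calculus for homotopy categories}, Homology Homotopy Appl. \textbf{13} (2011); arXiv:1001.4536.

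\bibitem{Verdier} J.-L.~Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque \textbf{239} (1996).

\end{thebibliography}

\end{document}
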